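\documentclass[12pt,reqno]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}
\def \R {\mathbb{R}}
\def \C {\mathbb{C}}
\def \F {\mathbb{F}}
\def \B {\mathbb{B}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \FF {\mathcal{F}}
\def \e {\varepsilon}
\def \d {\delta}
\def \l {\lambda}
\def \g {\gamma}
\def \s {\sigma}
\def \vc {{\rm vc}}
\def \tr {{\rm tr}\,}
\def \vol {{\rm vol}}
\def \dist {{\rm dist}}
\def \Re {{\rm Re}\,}

\begin{document}
\title{Gaussian Width and the Noncommutative Combinatorial Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Elton's Theorem for the trace class, with optimal bounds.
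If the Gaussian average of a contraction from $\ell_1^m(S_1^n)$ into a
Banach space is a $\d$-fraction of the largest possible, then the
contraction is bounded below by $c\d$ on a sum of matrix corners carrying
a $c\d^2$-fraction of the dimension. The constant $c$ is absolute. The
case $n=1$ is the theorem of Mendelson and Vershynin.

Geometrically, a wide convex set of matrices has a large compression that
contains a whole operator norm ball. The consequences include an entropy
estimate, an interpolation theorem for arbitrary large spaces of matrices,
and a zero-one law for the containment of $S_1^n$ in Banach spaces.
\end{abstract}

\section{Introduction}

A large convex subset of the cube must contain a cube in one of its
coordinate projections. This principle underlies Elton's Theorem on
$\ell_1^n$ subspaces, the restricted invertibility theorem of Bourgain and
Tzafriri \cite{BT}, and the combinatorial theory of empirical processes.
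The cube is the unit ball of the algebra of diagonal matrices. The purpose
of this paper is to establish the principle, in its sharp form, for full
matrix algebras and their direct sums.

Let $\F$ be $\R$ or $\C$, and let $M_n$ be the space of $n\times n$
matrices over $\F$. We write $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_1$ for
the operator, Hilbert-Schmidt and trace norms, $\B_n$ for the unit ball of
the operator norm, and $S_1^n=(M_n,\|\cdot\|_1)$. The space $M_n^m$ of
$m$-tuples of matrices, which we call {\em blocks}, carries the real inner
product $\langle a,b\rangle=\Re\sum_i\tr a_i^*b_i$. The {\em Gaussian
width} of a set $K\subset M_n^m$ is
$$
w(K)=\E\, h_K(G),\qquad h_K(a)=\sup_{b\in K}\langle a,b\rangle,
$$
where $G=(G_1,\ldots,G_m)$ has independent standard Gaussian entries over
$\F$. The width of $\B_n^m$ is at most $mn^{3/2}$, and is of this order.

Coordinate projections are replaced by corners. A {\em corner} is given by
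a set $\s\subset\{1,\ldots,m\}$, an integer $k$, and isometries
$U_i,V_i:\F^k\to\F^n$ for $i\in\s$. We identify it with the compression
$$
\pi: M_n^m\to M_k^\s,\qquad \pi(b)=(U_i^*b_iV_i)_{i\in\s}.
$$
Its {\em rank} is $k$ and its {\em dimension} is $|\s|k^2$. A convex set
$K$ {\em $t$-shatters} the corner if $\pi K$ contains a translate of
$t\B_k^\s$. If $K$ is symmetric, the translation can be omitted. The
{\em shattering dimension} $\vc(K,t)$ is the largest dimension of a
$t$-shattered corner. For $n=1$ and $\F=\R$ this is the usual shattering
dimension at scale $2t$. Here is our main result.

\begin{theorem}\label{main}
  Let $K\subset\B_n^m$ be compact and absolutely convex, and assume that
  $w(K)\ge\d\, mn^{3/2}$ for some $\d>0$. Then
  $$
  \vc(K,c\d)\ \ge\ c\,\d^2\, mn^2,
  $$
  where $c$ is a positive absolute constant.
\end{theorem}

Both bounds have the right order. For the scale, consider $K=\d\B_n^m$.
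For the dimension, let $k$ divide $n$ and $r$ divide $m$, and let $K$
consist of the tuples obtained from $m/r$ matrices $x\otimes I_{n/k}$,
$x\in\B_k$, by repeating each of them $r$ times. Then $w(K)$ is of order
$mk\sqrt{n/r}$, so $\d\sim k/(n\sqrt r)$, while the linear span of $K$ has
dimension only $mk^2/r\sim\d^2mn^2$.

Let $N(K,t)$ be the least number of balls of radius $t$ that cover $K$ in
the normalized norm $(\frac1{mn}\sum_i|b_i|^2)^{1/2}$. Sudakov's inequality
$w(K)\ge ct\sqrt{mn\log N(K,t)}$ turns Theorem \ref{main} into a statement
on entropy.

\begin{corollary}\label{entropy}
  Let $K\subset\B_n^m$ be compact and absolutely convex. If
  $N(K,t)\ge\exp(\e mn^2)$, then
  $\vc(K,ct\sqrt\e)\ge c\,t^2\e\, mn^2$.
\end{corollary}

The dual form of Theorem \ref{main} is the noncommutative Elton's Theorem.

\begin{theorem}\label{elton}
  Let $X$ be a Banach space over $\F$, and let $T:\ell_1^m(S_1^n)\to X$ be
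  an operator of norm at most $1$ such that
  $$
  \E\|TG\|\ge\d\, mn^{3/2}.
  $$
  Then there is a corner $\pi$ of dimension $|\s|k^2\ge c\d^2mn^2$ such that
  $$
  \|T\pi^*a\|\ \ge\ c\d\sum_{i\in\s}\|a_i\|_1
  \qquad\text{for all } a\in M_k^\s,
  $$
  where $\pi^*a$ has the blocks $U_ia_iV_i^*$ for $i\in\s$ and $0$
  elsewhere.
\end{theorem}

Thus $X$ contains a $(c\d)^{-1}$-isomorphic copy of $\ell_1^{|\s|}(S_1^k)$.
For $m=1$ it contains $S_1^k$ with $k\ge c\d n$.

For $n=1$, J.~Elton \cite{E} proved Theorem \ref{elton} with weaker
dependence on $\d$. A.~Pajor \cite{Pa} improved the bounds and treated
complex scalars, and M.~Talagrand \cite{T} came within logarithmic factors
of the truth. The optimal real result is due to S.~Mendelson and
R.~Vershynin \cite{MV}, who derived it from their estimate of the entropy
by the shattering dimension. That estimate was later refined in \cite{RV}
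and \cite{AHMW}. All these results are commutative. We do not know of an
earlier version of Theorem \ref{elton} for matrices, with any dependence
on $\d$.

The route taken in \cite{MV} is not available here, because its starting
point fails for matrices: a convex set can have bounded shattering
dimension and arbitrarily large entropy (see the end of Section
\ref{s:applications}). Accordingly, Corollary \ref{entropy} is not a
dimension-free entropy bound, and we do not claim one. Nor can one apply
the scalar theorem to the matrix entries, since a dense set of entries need
not contain a large submatrix. Finally, concentration of measure in the
style of Milman's proof of Dvoretzky's Theorem is useful only for large
$n$ and moderate $m$, and for $m=1$ it stops at rank $\d^2n$ rather than
$\d n$. Our argument uses concentration on corners only with constant
parameters. It does not rely on the scalar theorem, and so gives a new
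proof of it.

Theorem \ref{main} is proved in Section \ref{s:proof}. Section
\ref{s:applications} contains Theorem \ref{elton} and further applications.

Let us outline the proof. The first half involves no small parameter. We
show that a convex set which passes close to a typical tuple of unitary
matrices shatters a corner of proportional dimension. For one block this
comes from a martingale that runs along the singular values. An induction
on volumes, modelled on Pajor's proof of the Sauer-Shelah Lemma \cite{Pa},
then handles any number of blocks.

The second half produces this situation at scale $\d$. Take a point
$f(G)\in K$ that correlates with $G$, reveal a few random columns of $G$,
and average over the others. By convexity the average stays in $K$. On the
corner determined by the revealed columns, the correlation with $G$
survives, while most of the remaining part of $f$ is averaged out. The part
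that is not averaged out turns out to be essentially linear in $G$, and it
is small because otherwise $K$ would be wider than it is.

\section{The Proof of Theorem \ref{main}}\label{s:proof}

The letters $c,C$ denote positive absolute constants that may change from
line to line. ``Unitary'' means orthogonal if $\F=\R$, and a {\em Haar
isometry} consists of the first columns of a Haar distributed unitary.

We use Gaussian concentration and the following standard facts, see
\cite{MS}, \cite{Pi}, \cite{V}. If $\Gamma$ is a $k\times\ell$ standard
Gaussian matrix, $\eta\le1/2$ and $\ell\le c\eta^2k$, then the singular
values of $\Gamma/\sqrt k$ lie in $[1-\eta,1+\eta]$ with probability at
least $1-2e^{-c\eta^2k}$. For a square matrix and $R\ge C$, one has
$\P\{\|\Gamma\|>R\sqrt k\}\le e^{-cR^2k}$. An $L$-Lipschitz function on a
product of unit spheres of $\F^k$, $k\ge2$, with the Euclidean metric,
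deviates from its mean by more than $s$ with probability at most
$2e^{-cks^2/L^2}$. Urysohn's inequality states that a convex body $Y$ of
real dimension $D$ satisfies $w(Y)\ge cD\,\vol(Y)^{1/D}$. Since the
Gaussian density is bounded by $1$, the bound on $\|\Gamma\|$ gives
\begin{equation}\label{volball}
  \vol(\B_k)^{1/D}\ge c/\sqrt k,\qquad D=\dim_\R M_k.
\end{equation}

\subsection*{Random corners}

\begin{lemma}\label{corner}
  Let $h:M_k\to\R$ be positively homogeneous and $1$-Lipschitz in the trace
  norm. Let $0<\eta<1/10$ and $1\le\ell\le c\eta^2k/\log(1/\eta)$, and let
  $U,V:\F^\ell\to\F^k$ be independent Haar isometries. Put
  $\nu(a)=\E h(UaV^*)$. Then with probability at least $1/2$,
  $$
  |h(UaV^*)-\nu(a)|\le \eta\|a\|_1\qquad\text{for all } a\in M_\ell.
  $$
\end{lemma}

\proof It suffices to prove this with $C\eta$ on the right. Realize $U,V$
as the polar parts of independent $k\times\ell$ Gaussian matrices
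$\Gamma,\Gamma'$. For a unit vector $u$ put $x(u)=\Gamma u/|\Gamma u|$ and
$y(u)=\Gamma'u/|\Gamma'u|$. Outside an event of probability at most $\eta$,
the singular values of $\Gamma/\sqrt k$ and $\Gamma'/\sqrt k$ are within
$\eta$ of $1$. In that case the maps $x,y$ are $3$-Lipschitz and are
uniformly within $2\eta$ of $U,V$.

Write $a=\sum_i\l_iu_iv_i^*$ with orthonormal systems $(u_i)$, $(v_i)$, and
assume that $\l_1\ge\cdots\ge\l_\ell\ge0$ and $\sum\l_i=1$. At the cost of
an error $2\eta$ we may take $\l$ from a fixed $\eta$-net, in the $\ell_1$
norm, of cardinality at most $(3/\eta)^\ell$. Let $r_0=0$ and
$r_j=\min(2^{j-1},\ell)$ for $1\le j\le j_0$, where $j_0$ is the first index
with $r_{j_0}=\ell$. Define
$$
\Phi_j=\E'\,h\Big(\sum_{i\le r_j}\l_i\,x(u_i)y(v_i)^*
       +\sum_{i>r_j}\l_i\,x_i'y_i'^*\Big),
$$
where $\E'$ is the mean over new independent uniform unit vectors
$x_i',y_i'$. Then $|\Phi_0-\nu(a)|\le C\eta$, and on the good event
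$|\Phi_{j_0}-h(UaV^*)|\le4\eta$.

The increment $\Delta_j=\Phi_j-\Phi_{j-1}$ depends on $a$ only through $\l$
and the first $r_j$ vectors of the two systems. For fixed systems, the
vectors $x(u_i),y(v_i)$ are independent and uniform on the sphere. Put
$L_j^2=\sum_{r_{j-1}<i\le r_j}\l_i^2$. Given the first $r_{j-1}$ pairs,
$\Delta_j$ is a centered $2L_j$-Lipschitz function of the next ones. Hence
\begin{equation}\label{increment}
  \P\{|\Delta_j|>\eta\sqrt{r_j}\,L_j\}\le2\exp(-c\eta^2kr_j).
\end{equation}

For each $r$ there is a family of at most
$\prod_{i\le r}(Cr/\eta i)^{2\ell}\le(Ce/\eta)^{2\ell r}$ orthonormal
$r$-tuples in $\F^\ell$ that approximates every orthonormal $r$-tuple, the
$i$-th vector being approximated within $\eta i/r$. Take the union bound in
\eqref{increment} over $j$, over $\l$ and over pairs of tuples from the
family with $r=r_j$. By the assumption on $\ell$, the total probability is
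at most $1/4$. So with probability at least $1/2$, for all systems and all
$j$,
$$
|\Delta_j|\le\eta\sqrt{r_j}\,L_j+12\eta\sum_{i\le r_j}\l_i\frac{i}{r_j}.
$$
Now sum over $j$. The second terms add up to at most $C\eta$, because
$\sum_{j:\,r_j\ge i}i/r_j\le3$. For the first terms, $L_1=\l_1$, and for
$j\ge2$ the monotonicity of $\l$ gives
$$
\sqrt{r_j}\,L_j\le\sqrt2\,r_{j-1}\l_{r_{j-1}}
   \le 2\sqrt2\sum_{r_{j-2}<i\le r_{j-1}}\l_i .
$$
Thus $\sum_j|\Delta_j|\le C\eta$.
\endproof

If $h$ is also convex, then $\nu(a)$ is a convex symmetric function of the
singular values of $a$, padded with zeros to length $k$. Averaging over
their permutations, we get
\begin{equation}\label{mean}
  \nu(a)\ge\frac{\E h(W)}{k}\,\|a\|_1,
\end{equation}
where $W$ is a Haar unitary in $M_k$.

\subsection*{From volume to shattering}

We denote by $\mu$ the normalized volume on $\B_k$ and on its powers.

\begin{lemma}\label{oneblock}
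  For every $0<v<1$ there is $0<\beta=\beta(v)<1$ with the following
  property. For every $k$ there are an integer $\ell\ge\beta k$, random
  isometries $U,V:\F^\ell\to\F^k$ and a random matrix $x^0\in M_\ell$ such
  that each compact convex set $Y\subset\B_k$ with $\mu(Y)\ge v^{k^2}$
  satisfies
  $$
  \P\{U^*YV\supset x^0+\beta\B_\ell\}\ge\beta.
  $$
\end{lemma}

\proof By Urysohn's inequality and \eqref{volball}, $w(Y)\ge cvk^{3/2}$.
Given its singular values, a Gaussian matrix divided by its norm is an
average of Haar distributed unitaries. Hence $w(Y)\le C\sqrt k\,\E h_Y(W)$,
and $\E h_Y(W)\ge c_1vk$. Apply Lemma \ref{corner} and \eqref{mean} to
$h_Y$ with $\eta=c_1v/2$. If $k\ge k_0(v)$, we obtain $\ell\ge c(v)k$ such
that, with probability at least $1/2$,
$$
h_Y(UaV^*)\ge\eta\|a\|_1\qquad\text{for all } a\in M_\ell .
$$
This says that $U^*YV\supset\eta\B_\ell$, so $x^0=0$ works.

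If $k<k_0(v)$, then $Y$ contains a ball whose radius depends only on $v$.
Take $\ell=1$, $U=V=e_1$, and $x^0$ uniform in $\B_1$.
\endproof

\begin{proposition}\label{volume}
  Let $L\subset\B_k^m$ be compact and convex, with $\mu(L)\ge v^{mk^2}$,
  $0<v<1$. Then $\vc(L,c(v))\ge c(v)\,mk^2$, where $c(v)>0$ depends only
  on $v$.
\end{proposition}

\proof Let $\theta=(v/4)^{k^2}$ and $\beta=\beta(v/4)$. We define compact
convex sets $L_j\subset\B_k^j$ for $j=m,\ldots,0$, starting from $L_m=L$.
For $x\in\B_k^{j-1}$ consider the fiber $Y_x=\{y:(x,y)\in L_j\}$.

Suppose that $\mu\{x:\mu(Y_x)\ge\theta\}\ge\mu(L_j)/2$. Then we {\em select}
the block $j$. By Lemma \ref{oneblock} and Fubini's theorem, there are
$U_j,V_j,x_j^0$ for which the set
$$
L_{j-1}=\{x:\ U_j^*Y_xV_j\supset x_j^0+\beta\B_\ell\}
$$
has measure at least $\beta\mu(L_j)/2$. This set is an intersection of
projections of compact convex sets, so it is compact and convex.

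Otherwise let $L_{j-1}=\{x:Y_x\ne\emptyset\}$. In this case
$\mu(L_j)\le\mu(L_j)/2+\theta\mu(L_{j-1})$, so that
$\mu(L_{j-1})\ge(2/v)^{k^2}\mu(L_j)$.

The set $L_0$ is a subset of positive measure of a one-point space, so it
is nonempty. Given prescribed values in $x_j^0+\beta\B_\ell$ for the
selected blocks, we can therefore choose the blocks $1,2,\ldots,m$ in turn
and arrive at a point of $L$ whose compressions take these values. So the
selected blocks form a $\beta$-shattered corner of rank $\ell\ge\beta k$.
If there are $d$ of them, then
$$
1=\mu(L_0)\ge v^{mk^2}(\beta/2)^d(2/v)^{k^2(m-d)}.
$$
This gives $d\ge m\log2/\log(4/v\beta)$.
\endproof

The next statement is all that the rest of the proof takes from this part.
Distances are measured in the Hilbert-Schmidt norm of $M_k^m$.

\begin{corollary}\label{full}
  There is an absolute constant $\e_0>0$ such that the following holds. Let
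  $K\subset M_k^m$ be compact and convex, and let $B=(B_1,\ldots,B_m)$ be
  independent Haar unitaries. If
  $$
  \E\,\dist(B,K)^2\le\e_0^2\,mk,
  $$
  then $\vc(K,c)\ge c\,mk^2$.
\end{corollary}

\proof Given its singular values, a uniform random point $x$ of $\B_k^m$ is
an average of copies of $B$. By convexity,
$\E\,\dist(x,K)\le\e_0\sqrt{mk}$. Hence half of the volume of $\B_k^m$ lies
in $K+2\e_0D$, where $D\supset\B_k^m$ is the Euclidean ball of radius
$\sqrt{mk}$.

By \eqref{volball}, $D$ can be covered by
$\vol(3D)/\vol(\B_k^m)\le C^{mk^2}$ translates of $\B_k^m$. So for some $z$
the set
$$
L=\B_k^m\cap(z+K+2\e_0\B_k^m)
$$
has $\mu(L)\ge(2C)^{-mk^2}$. This bound does not depend on $\e_0$. By
Proposition \ref{volume} there are an absolute constant $c_2$ and a corner
$\pi$ of dimension at least $c_2mk^2$ such that $\pi K+2\e_0\B_\ell^\s$
contains a translate of $c_2\B_\ell^\s$. Comparing support functions, we
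see that $\pi K$ contains a translate of $(c_2-2\e_0)\B_\ell^\s$. Take
$\e_0=c_2/4$.
\endproof

\subsection*{Choosing a point correlated with $G$}

Let $K$ be as in Theorem \ref{main}. For a set of blocks $I$, let $w(I)$ be
the width of the projection of $K$ onto these blocks. Choose a nonempty $I$
that maximizes $w(I)/\sqrt{|I|}$, replace $K$ by its projection, and
redefine $\d$ so that the hypothesis is an equality. Neither $\d$ nor
$\d^2m$ decreases. So from now on $\d\le1$ and
\begin{equation}\label{regular}
  w(K)=\d mn^{3/2},\qquad
  w(I)\le\d n^{3/2}\sqrt{m|I|}\quad\text{for all } I.
\end{equation}

Choose a measurable map $\bar f(G)\in K$ with
$\langle G,\bar f(G)\rangle=h_K(G)$. After averaging
$\omega^{-1}\bar f(\omega G)$ over the scalars $\omega$ of modulus one, we
may assume that $\bar f(\omega G)=\omega\bar f(G)$. In particular $\bar f$
is odd. Let $Q$ be the Ornstein-Uhlenbeck operator that multiplies the
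Wiener chaos of degree $d$ by $2^{-d}$, and put
$$
f=(8Q\bar f-\bar f)/9 .
$$
Since $Q$ is an averaging operator, $f$ takes values in $K$. Moreover,
$f(\omega G)=\omega f(G)$, the map $f$ has components only of degree $1$
and of degrees at least $5$, and $\E\langle G,f\rangle=w(K)/3$. (Removing
chaoses by a signed average is a device from the theory of Sidon sets, see
\cite{Me}, \cite{Pi2}.) For each block define
$$
H_i=\frac{G_i^*f_i}{\sqrt n},\quad
\varphi_i=\frac{\tr H_i}{n},\quad \g_i=\E\varphi_i,\quad
A_i=\frac{\E f_iG_i^*}{\sqrt n},\quad A_i'=\E H_i .
$$
The number $\g_i$ is the correlation we want to keep. The other quantities
are controlled because \eqref{regular} gives the exact width.

\begin{lemma}\label{good}
  For every random set of blocks $S$, which may depend on $G$,
  \begin{equation}\label{phi}
    \E\sum_{i\in S}|\varphi_i|\le C\d m+\frac Cn\sqrt{m\,\E|S|}.
  \end{equation}
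  Furthermore, there is a set $J$ of at least $m/72$ blocks such that for
  $i\in J$
  $$
  \d/6\le|\g_i|\le C\d,\qquad |A_i|^2+|A_i'|^2\le C\d n,\qquad
  \E|\varphi_i|^2\le C(\d+1/n).
  $$
\end{lemma}

\proof Let the entries of $\theta=(\theta_1,\ldots,\theta_m)\ne0$ be zero or
fourth roots of unity in $\F$, let $I$ be its support, and write
$\theta G=(\theta_iG_i)$. The function $h_K(\theta G)$ is
$\sqrt{n|I|}$-Lipschitz in $G$, and its mean is $w(I)\le w(K)$. There are at
most $5^m$ such vectors $\theta$. By concentration, there is a random
variable $\xi\ge0$ with $\E\xi^2\le Cm$ such that, for all $\theta$,
$$
n^{3/2}\sum_i\Re(\bar\theta_i\varphi_i)=\langle\theta G,f\rangle
\le h_K(\theta G)\le w(K)+\xi\sqrt{n|I|}.
$$
Choosing the best $\theta$ with support $S$, we get
$\sum_{i\in S}|\varphi_i|\le\sqrt2\,(\d m+\xi\sqrt{|S|}/n)$. Now
\eqref{phi} follows from the Cauchy-Schwarz inequality.

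Let $J_0=\{i:\Re\g_i\ge\d/6\}$. We have $\sum_i\Re\g_i=\d m/3$, so by
\eqref{regular}
$$
\d m/6\le\sum_{i\in J_0}\Re\g_i\le n^{-3/2}w(J_0)\le\d\sqrt{m|J_0|}.
$$
Thus $|J_0|\ge m/36$. Next, for suitable fixed unitaries $O_i$,
$$
\sum_i\|A_i\|_1=n^{-1/2}\,\E\langle(O_iG_i)_i,f\rangle
\le n^{-1/2}w(K)=\d mn .
$$
The same holds for $A_i'$, with $G_iO_i$ in place of $O_iG_i$. By Markov's
inequality and \eqref{phi}, at least half of the blocks in $J_0$ satisfy
$$
\|A_i\|_1+\|A_i'\|_1\le C\d n,\qquad \E|\varphi_i|\le C(\d+1/n).
$$
These blocks form $J$. The stated bounds follow, because
$\g_i=\frac1n\tr A_i'$, because
$\|A_i\|,\|A_i'\|\le\E\|G_i\|/\sqrt n\le C$, and because
$|\varphi_i|\le|G_i|/n$, which exceeds $2$ with probability at most
$e^{-cn^2}$.
\endproof

We now look at a single entry of a random compression. Fix $i\in J$. Let
$v_1,v_2$ be the first two columns of a Haar unitary independent of $G$
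(for $n=1$, ignore everything that involves $v_2$). Put
$z_l=G_iv_l/\sqrt n$ and
\begin{gather*}
X_l=z_1^*f_iv_l=v_1^*H_iv_l,\qquad l=1,2,\\
a_1=\E[X_1\mid v_1,z_1],\qquad a_2=\E[X_2\mid v_1,v_2,z_1,z_2].
\end{gather*}
Thus $a_l$ is the part of the entry that is determined by its own columns.

\begin{lemma}\label{entry}
  With this notation,
  \begin{gather}
    \E|X_1-\varphi_i|^4\le C/n^2,\qquad \E|X_2|^2\le C/n,\label{whole}\\
    \E|a_1-\g_i|^2+\E|a_2|^2\le\frac Cn\Big(\d+\frac1n\Big).\label{own}
  \end{gather}
\end{lemma}

\proof For a fixed matrix $H$, the usual moment estimates on the sphere give
\begin{equation}\label{sphere}
  \E\big|v_1^*Hv_1-\tfrac1n\tr H\big|^4\le C|H|^4/n^4,\qquad
  \E|v_1^*Hv_2|^2\le C|H|^2/n^2 .
\end{equation}
Since $|H_i|\le|G_i|/\sqrt n$, this proves \eqref{whole}.

To prove \eqref{own}, write $\E[f_i\mid G_i]=L(G_i)+r(G_i)$, where $L$ is
linear and $r$ has only components of degree at least $5$. Then
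$\E|L|^2+\E|r|^2\le n$, and $L$ is $\F$-linear because
$f(\omega G)=\omega f(G)$. Fix $l$, and let $P$ be the orthogonal
projection onto the span of $v_1,\ldots,v_l$. We have
$$
a_l=z_1^*L(G_iP)v_l+z_1^*Y,\qquad Y=\E[r\mid P,G_iP]\,v_l,
$$
and we estimate the two terms separately.

{\em The linear term.} Write
$L(x)_{ab}=\sum_{c,d}L_{ab,cd}\,x_{cd}$, so that $\sum|L_{ab,cd}|^2\le n$.
Define matrices $M_s$ by
$(M_s)_{ac}=\sum_{b,d}L_{ab,cd}\,(v_l)_b\,\overline{(v_s)_d}$. Then
$$
z_1^*L(G_iP)v_l=n^{-1/2}\sum_{s\le l}(G_iv_1)^*M_s(G_iv_s).
$$
Given $v_1,v_2$, this is a Gaussian quadratic form with mean $v_1^*A_i'v_l$
and variance at most $\frac Cn\sum_s|M_s|^2$. By \eqref{sphere}, its mean
differs from $\g_i$ (if $l=1$) or from $0$ (if $l=2$) by at most
$C|A_i'|^2/n^2\le C\d/n$ in mean square. Next,
$\sum_bL_{ab,cb}=\sqrt n\,(A_i)_{ac}$. So \eqref{sphere}, applied to each
entry of $M_s$, yields
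$$
\E|M_s|^2\le\frac{C}{n^2}\big(n|A_i|^2+n\big)\le C(\d+1/n).
$$
This is the bound required in \eqref{own}.

{\em The higher degrees.} Let $\mathcal H$ be the Hilbert space of
$M_n$-valued functions of $G_i$ whose components have degree at least $5$.
For a fixed $P$, the map $S_Pr=\E[r\mid G_iP]\,P$ is an orthogonal
projection in $\mathcal H$. On the chaos of degree $d$ it acts as the
$d$-th tensor power of $x\mapsto xP$, tensored with one more multiplication
by $P$. Hence $\|S_PS_{P'}\|\le\|PP'\|^6$. If $P'$ is an independent copy
of $P$, then $\E\|PP'\|^{12}\le Cn^{-6}$. Put
$\Lambda=\E_P\|S_Pr\|_{\mathcal H}^2=\langle r,\E_PS_Pr\rangle$. Then
\begin{align*}
\Lambda^2&\le n\,\|\E_PS_Pr\|_{\mathcal H}^2
 =n\,\E\langle S_Pr,S_{P'}r\rangle\\
 &\le n\,\E\,\|PP'\|^6\|S_Pr\|_{\mathcal H}\|S_{P'}r\|_{\mathcal H}
 \le Cn^{-2}\Lambda ,
\end{align*}
by the Cauchy-Schwarz inequality and independence. Therefore
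$\E|Y|^2\le\Lambda\le C/n^2$. The event $|z_1|>2$ has probability at most
$e^{-cn}$, and always $|Y|\le1+\sqrt n\,|G_iP|$. It follows that
$\E|z_1^*Y|^2\le C/n^2$.
\endproof

\subsection*{Revealing a few columns}

The averaging rests on a familiar consequence of Hoeffding's decomposition
\cite{H}.

\begin{lemma}\label{reveal}
  Let $X$ be a square integrable function of independent variables $\xi_j$.
  Let $S$ be a random set of indices, independent of these variables, with
  $\P\{j\in S\}\le q$ for all $j$. Then
  $$
  \E\big|\E[X\mid S,(\xi_j)_{j\in S}]-\E X\big|^2\le q\,\E|X|^2 .
  $$
\end{lemma}

\proof Let $X=\sum_IX_I$ be the orthogonal decomposition in which $X_I$
depends on $(\xi_j)_{j\in I}$ and has mean zero in each of these variables.
The left side equals $\sum_{I\ne\emptyset}\P\{I\subset S\}\,\E|X_I|^2$.
\endproof

We will choose Haar isometries $V_i$ by taking independent Haar unitaries
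$O_i$ and then picking columns of $O_i$ at random. Given the $O_i$, the
$mn$ columns of the matrices $G_iO_i$ are independent Gaussian vectors.
They are the variables to which Lemma \ref{reveal} will be applied.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}\ \ Let $\e>0$ be a small
absolute constant, to be fixed in the first case below.

\medskip

{\em Case 1: $\e\d n\ge1$.} Let $k=\lfloor\e\d n\rfloor$, so that
$1/n\le k/n\le\e\d$. Take independent Haar isometries $V_i:\F^k\to\F^n$, and
put $Z_i=G_iV_i/\sqrt n$. Let $\FF$ be generated by all the $V_i$ and $Z_i$,
and let
$$
F=\E[f\mid\FF]\in K .
$$
Fix $i\in J$. Every entry of $Z_i^*F_iV_i$ is the conditional expectation of
a copy of $X_1$ (on the diagonal) or of $X_2$ (off the diagonal). Condition
on the one or two columns that belong to this entry. Every other column is
revealed with probability at most $k/n$. By Lemma \ref{reveal}, the entry
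differs from the corresponding $a_l$ by at most $\frac kn\E|X_l|^2$ in mean
square. Lemmas \ref{good} and \ref{entry} give $\E|X_1|^2\le C\d$, and so
\begin{equation}\label{compress}
  \E|Z_i^*F_iV_i-\g_iI|^2
  \le Ck\Big(\frac kn\,\d+\frac\d n\Big)
     +Ck^2\Big(\frac k{n^2}+\frac\d n\Big)
  \le C\e\d^2k .
\end{equation}

Let $Z_i=U_i'R_i$ be the polar decomposition and put $Y_i=U_i'^*F_iV_i$.
Then $\|Y_i\|\le1$ and
$$
R_i(Y_i-\g_iI)=(Z_i^*F_iV_i-\g_iI)+\g_i(I-R_i).
$$
We have $\E|R_i-I|^2\le\E|Z_i^*Z_i-I|^2\le Ck^2/n\le C\e k$. The event
$\|R_i-I\|>1/2$ has probability at most $2e^{-cn}\le C/n^2\le C\e^2\d^2$.
Since $|\g_i|\ge\d/6$, we conclude from \eqref{compress} that
$$
\E|\g_i^{-1}Y_i-I|^2\le C\e k\le\e_0^2k,
$$
where $\e$ is chosen so that the last inequality holds.

Let $B_i\in M_k$, $i\in J$, be new independent Haar unitaries, and put
$U_i=U_i'B_i^*$. The $U_i'$ are independent Haar isometries, independent of
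the $V_i$. Therefore $B=(B_i)$ is independent of the corner $\pi$ defined by
$(U_i,V_i)_{i\in J}$. Also $U_i^*F_iV_i=B_iY_i$. Let $K_\pi$ be obtained
from $\pi K$ by dividing the $i$-th block by $\g_i$. Then
$$
\E\,\dist(B,K_\pi)^2\le\sum_{i\in J}\E|\g_i^{-1}Y_i-I|^2\le\e_0^2|J|k .
$$
By independence, this inequality holds for some fixed $\pi$. Apply Corollary
\ref{full} to $K_\pi$. A corner of a corner is a corner, and
$|\g_i|\ge\d/6$, so
$$
\vc(K,c\d)\ge c|J|k^2\ge c\d^2mn^2 .
$$

\medskip

{\em Case 2: $\e\d n<1$.} Now we look for a corner of rank one on a part of
the blocks. Take independent uniform unit vectors $v_i$ and put
$$
z_i=\frac{G_iv_i}{\sqrt n},\qquad u_i=\frac{z_i}{|z_i|},\qquad
\tilde X_i=u_i^*f_iv_i,\qquad \psi_i=\E[\tilde X_i\mid v_i,z_i].
$$
Thus $|\tilde X_i|\le1$. In the notation of Lemma \ref{entry},
$X_1=|z_i|\tilde X_i$ and $a_1=|z_i|\psi_i$. The coefficient $\psi_i$ need
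not be concentrated, so we first choose a level at which to use it.

Regard $\psi=\psi_i$ and $z=z_i$ as random variables on the space in which
$i$ is also uniform in $J$. Since $\E a_1=\g_i$ and $\d\le C/n$, Lemmas
\ref{good} and \ref{entry} give
$$
\E|z||\psi|\ge\d/6,\qquad \E|z|^2|\psi|^2\le C/n^2 .
$$
Let $\psi^*$ be the decreasing rearrangement of $|\psi|$ on $(0,1)$, and let
$\theta=c_3\d^2n^2<1$. If $c_3$ is small, any event of probability $\theta$
contributes at most $C\sqrt\theta/n\le\d/12$ to $\E|z||\psi|$. Removing such
an event on which $|\psi|$ is largest, we get by H\"older's inequality
$$
\d/12\le(\E|z|^6)^{1/6}\Big(\int_\theta^1\psi^*(x)^{6/5}dx\Big)^{5/6}.
$$
As $x^{-9/10}$ is integrable on $(0,1)$, there is $x\in[\theta,1)$ with
$\psi^*(x)\ge c\d x^{-3/4}$. Put $s=\psi^*(x)$ and
$\beta=\P\{|\psi|\ge s\}\ge x$. Then
\begin{equation}\label{level}
  s\ge c\d,\qquad \beta\ge c\d^2n^2,\qquad s^2\beta^{3/2}\ge c\d^2 .
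\end{equation}

Next we bound the noise on the random set $S_0=\{i\in J:|\psi_i|\ge s\}$,
whose expected size is $\beta|J|$. Because $|\tilde X_i|\le1$,
$$
|\tilde X_i|^2\le16\big||z_i|\tilde X_i-\varphi_i\big|^2+4|\varphi_i|
   +{\bf 1}_{\{|z_i|<1/2\}} .
$$
The first and third terms have second moments at most $C/n^2$, by
\eqref{whole} and because $\P\{|z_i|<1/2\}\le2e^{-cn}$. Apply the
Cauchy-Schwarz inequality to them and \eqref{phi} to the second term. Since
$\d\le C\sqrt\beta/n$ by \eqref{level}, we obtain
\begin{equation}\label{noise}
  \E\sum_{i\in S_0}|\tilde X_i|^2\le C|J|\sqrt\beta/n .
\end{equation}

Let $p=\min(1,c_4s^2n^2\sqrt\beta)$ with a small constant $c_4$. Form a set
$S\subset J$ by including each block independently with probability $p$. Let
$\FF$ be generated by $S$ and $(v_i,z_i)_{i\in S}$, and put
$$
F=\E[f\mid\FF]\in K,\qquad \s=S\cap S_0 .
$$
Given that $i\in S$, and given $v_i$ and $z_i$, every other column is
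revealed with probability at most $p/n$. So Lemma \ref{reveal} and
\eqref{noise} yield
\begin{align*}
\E\sum_{i\in\s}|\psi_i^{-1}u_i^*F_iv_i-1|^2
 &\le\frac p{s^2}\cdot\frac pn\;\E\sum_{i\in S_0}|\tilde X_i|^2\\
 &\le Cc_4\,p\beta|J|\ \le\ \frac{\e_0^2}2\,\E|\s|,
\end{align*}
if $c_4$ is small enough. By \eqref{level},
$$
\E|\s|=p\beta|J|\ge c\,m\min(\beta,s^2n^2\beta^{3/2})\ge c\d^2mn^2 .
$$

Finally, let $b_i$ be new independent uniform scalars of modulus one. The
data $S$, $(v_i,\bar b_iz_i)_{i\in J}$ are independent of $b=(b_i)$. They
determine the numbers $\psi_i$, since $f(\omega G)=\omega f(G)$ makes
$\psi_i$ insensitive to the phase of $z_i$. Hence they determine $\s$, the
rank one corner $\pi$ given by $(\bar b_iu_i,v_i)_{i\in\s}$, and the set
$K_\pi$ obtained from $\pi K$ by dividing the $i$-th coordinate by $\psi_i$.
This set contains the point $(b_i\psi_i^{-1}u_i^*F_iv_i)_{i\in\s}$.
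Therefore
$$
\E\Big[\,|\s|-\e_0^{-2}\,\dist\big((b_i)_{i\in\s},K_\pi\big)^2\Big]
\ge\tfrac12\E|\s| .
$$
Fix the data so that the same lower bound holds for the mean over $b$ alone.
Then $|\s|\ge c\d^2mn^2$, and $K_\pi$ satisfies the hypothesis of Corollary
\ref{full} with $k=1$. Since $|\psi_i|\ge s\ge c\d$ on $\s$, we conclude
that $\vc(K,c\d)\ge c\d^2mn^2$.
\endproof

\section{Applications: Banach Spaces and Interpolation}
\label{s:applications}

\noindent{\bf Proof of Theorem \ref{elton}.}\ \ Let
$K=\{b:\langle a,b\rangle\le\|Ta\|\text{ for all }a\}$. This is a compact
absolutely convex subset of $\B_n^m$, and $h_K(a)=\|Ta\|$. Theorem
\ref{main} gives a corner of the required dimension with
$\pi K\supset c\d\,\B_k^\s$. Then
$$
\|T\pi^*a\|=h_{\pi K}(a)\ge c\d\sum_{i\in\s}\|a_i\|_1 .
$$
\endproof

The natural analogues of random signs are independent Haar unitaries
$W=(W_1,\ldots,W_m)$. The polar decomposition of $G_i$ and Jensen's
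inequality give $\E\|TG\|\ge c\sqrt n\,\E\|TW\|$. So Theorem \ref{elton}
also holds under the assumption $\E\|TW\|\ge\d mn$.

\medskip

Our next application requires nothing but a dimension count. Every large
space of matrices interpolates arbitrary data on some large corner, with
control of the operator norm.

\begin{theorem}\label{interpolation}
  Let $E$ be a subspace of $M_n^m$ of dimension at least $\e mn^2$, where
  $0<\e\le1$, and put $\d=\e/\sqrt{\log(2/\e)}$. Then there is a corner $\pi$
  of dimension at least $c\d^2mn^2$ such that every $a\in\B_k^\s$ equals
  $\pi(b)$ for some $b\in E$ with $\max_i\|b_i\|\le C/\d$.
\end{theorem}

\proof Let $R=C\sqrt{\log(2/\e)}$ and $L=R\sqrt n\,\B_n^m$. Then
$$
\P\{G\in L\}\ge(1-e^{-cR^2})^m\ge e^{-\e m}\ge e^{-\dim E}.
$$
Let $P_E$ be the orthogonal projection onto $E$. By Anderson's inequality,
adding an independent vector to a centered Gaussian vector cannot increase
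the probability of a symmetric convex set. So
$\P\{P_EG\in L\}\ge e^{-\dim E}$, and the volume of $L\cap E$ in $E$ is at
least $e^{-\dim E}$. Urysohn's inequality gives $w(L\cap E)\ge c\dim E$,
that is, $w(\B_n^m\cap E)\ge c\d mn^{3/2}$. Apply Theorem \ref{main}.
\endproof

By duality, every quotient of $S_1^n$ of dimension at least $\e n^2$
contains a $C(\e)$-isomorphic copy of $S_1^k$ with $k\ge c(\e)n$.

\medskip

A Banach space contains the spaces $\ell_1^k$ almost isometrically unless
all Rademacher averages of $n$ vectors from its unit ball are uniformly
$o(n)$, see \cite{MS}. The trace class is detected in the same way by
random unitaries. For a Banach space $X$ put
$$
\alpha_n(X)=\sup\big\{\,n^{-1}\E\|TW\|:\ T:S_1^n\to X,\ \|T\|\le1\big\},
$$
where $W$ is a Haar unitary in $M_n$.

\begin{theorem}\label{zeroone}
  Either $\alpha_n(X)\to0$, or $\alpha_n(X)=1$ for all $n$. The second case
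  occurs if and only if $X$ contains $(1+\e)$-isomorphic copies of $S_1^k$
  for all $k$ and all $\e>0$.
\end{theorem}

\proof If $X$ contains such copies, then clearly $\alpha_n(X)=1$ for all
$n$. Assume that $\alpha_n(X)>\d>0$ for infinitely many $n$, and fix $k$ and
$0<\e<1/10$. Choose $j_0$ with $\d^{1/j_0}\ge1-\e$, and put $\ell=k^{j_0}$.
For a large $n$ and a suitable $T$, apply Lemma \ref{corner} to
$h(a)=\|Ta\|$ with $\eta=\e\d$. By \eqref{mean}, $\nu$ is a unitarily
invariant norm on $M_\ell$ with $\d\|a\|_1\le\nu(a)\le\|a\|_1$. The lemma
shows that $X$ contains $(M_\ell,\nu)$ with distortion $(1+\e)/(1-\e)$.

It remains to use the blocking argument of James \cite{J}. Let $r\rho(r)$ be
the $\nu$-norm of a projection of rank $r$. Since $\d\le\rho\le1$, there is
$r=k^j$ with $j<j_0$ and $\rho(kr)\ge(1-\e)\rho(r)$. For $a\in M_k$,
averaging over permutations of the singular values and the triangle
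inequality give
$$
r\rho(kr)\|a\|_1\le\nu(a\otimes I_r)\le r\rho(r)\|a\|_1 .
$$
So $X$ contains $S_1^k$ with distortion at most $(1+\e)/(1-\e)^2$.
\endproof

\medskip

We close with the example announced in the introduction. For scalar
classes, $\log N(K,t)\le C\,\vc(K,ct)\log(2/t)$ by \cite{MV}. For matrices,
no function of $t$ and of the shattering dimensions can bound the entropy.

Let $\kappa_1,\ldots,\kappa_N\in M_n$ be anticommuting self-adjoint
unitaries, which exist for every $N$ and a suitable $n$. Let $K$ be their
absolutely convex hull. The $\kappa_j$ are orthonormal in the normalized
Hilbert-Schmidt norm, so $N(K,1/2)\ge N$. On the other hand,
$\|\sum c_j\kappa_j\|\le\sqrt2\,(\sum|c_j|^2)^{1/2}$, whence
$\sum_j|u^*\kappa_jv|^2\le2$ for all unit vectors $u,v$. If a corner $\pi$
of rank $k$ is $t$-shattered, then
$$
c\,tk^{3/2}\le w(\pi K)\le\Big(\sum_j|\pi\kappa_j|^2\Big)^{1/2}\le\sqrt2\,k .
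$$
Thus $\vc(K,t)\le C/t^4$ for all $t>0$, independently of $N$.

{\small
\begin{thebibliography}{AHMW}

\bibitem[AHMW]{AHMW} N. Alon, S. Hanneke, S. Moran, T. Waknine,
{\em Uniform convergence at optimal rate and scale}, arXiv:2610.24336.

\bibitem[BT]{BT} J. Bourgain, L. Tzafriri, {\em Invertibility of ``large''
submatrices with applications to the geometry of Banach spaces and harmonic
analysis}, Israel J. Math. 57 (1987), 137--224.

\bibitem[E]{E} J. Elton, {\em Sign-embeddings of $\ell_1^n$},
Trans. Amer. Math. Soc. 279 (1983), 113--124.

\bibitem[H]{H} W. Hoeffding, {\em A class of statistics with asymptotically
normal distribution}, Ann. Math. Statist. 19 (1948), 293--325.

\bibitem[J]{J} R. C. James, {\em Uniformly non-square Banach spaces},
Ann. of Math. 80 (1964), 542--550.

\bibitem[Me]{Me} J.-F. M\'ela, {\em Mesures $\e$-idempotentes de norme
born\'ee}, Studia Math. 72 (1982), 131--149.

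\bibitem[MV]{MV} S. Mendelson, R. Vershynin, {\em Entropy and the
combinatorial dimension}, Invent. Math. 152 (2003), 37--55.

\bibitem[MS]{MS} V. Milman, G. Schechtman, {\em Asymptotic theory of finite
dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem[Pa]{Pa} A. Pajor, {\em Sous-espaces $\ell_1^n$ des espaces de
Banach}, Hermann, Paris, 1985.

\bibitem[Pi 89]{Pi} G. Pisier, {\em The volume of convex bodies and Banach
space geometry}, Cambridge University Press, 1989.

\bibitem[Pi 17]{Pi2} G. Pisier, {\em On uniformly bounded orthonormal Sidon
systems}, Math. Res. Lett. 24 (2017), 893--932.

\bibitem[RV]{RV} M. Rudelson, R. Vershynin, {\em Combinatorics of random
processes and sections of convex bodies}, Ann. of Math. 164 (2006),
603--648.

\bibitem[T]{T} M. Talagrand, {\em Type, infratype and the Elton-Pajor
theorem}, Invent. Math. 107 (1992), 41--59.

\bibitem[V]{V} R. Vershynin, {\em High-dimensional probability},
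Cambridge University Press, 2018.

\end{thebibliography}
}

\end{document}
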